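# Sharp Detector-Efficiency Limits on Leggett–Garg Violations in Hybrid Liouvillian Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

A qubit post-selected on the absence of quantum jumps can exceed the Lüders bound $K_3\le 3/2$ of the Leggett–Garg inequality and approach the algebraic maximum 3. Paul, Kumar and Das found numerically, for one constant drive and one observable, that this excess collapses when a small fraction $q$ of the jumps goes undetected. We prove sharp limits that hold for every time-dependent drive, observable and choice of measurement times, and with arbitrary additional Markovian noise. With monitored spontaneous decay, the Lüders bound can be exceeded if and only if the detector efficiency $1-q$ is greater than $1/2$. As $q\to0$, the best attainable value satisfies $3-K_3\simeq 6.879\sqrt q$. When all dissipation consists of transitions between orthogonal states, free decay between short pulses is optimal, which determines the optimum at every $q$. Finally, we identify which jump operators are fragile: with imperfect detection, $K_3$ can approach 3 exactly when the jump operator is normal and its eigenvalues differ in modulus.

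## I. Introduction

Leggett and Garg showed that macrorealism and non-invasive measurability constrain the correlations of a dichotomic observable measured at different times [1,2]. For three times the constraint is $K_3=C_{01}+C_{12}-C_{02}\le1$. Unitary dynamics with Lüders measurements violates it up to $3/2$ [3]. The effect of trace-preserving noise on this violation was studied in Refs. [4,5].

Post-selected, non-Hermitian evolution can take a qubit beyond $3/2$ and arbitrarily close to 3 [6–8]. Values above $3/2$ have been observed with trapped ions [9,10], reaching $2.57\pm0.08$ in Ref. [10]. When the post-selection relies on detecting quantum jumps, some jumps are always missed. The appropriate generator is then the hybrid Liouvillian of Minganti *et al.* [11]; see also Refs. [12,13].

The closest work to ours is that of Paul, Kumar and Das [14]. They computed $K_3$ under a hybrid Liouvillian with a constant resonant drive and the observable $\sigma_y$. They found that the maximal violation falls rapidly with the fraction $q$ of retained jumps, fitted the fall by a hyperbolic tangent of $\log q$, and concluded that extreme violations are intrinsically fragile. Because this evidence is numerical and concerns one protocol, it leaves three questions open. Can a better drive remove the fragility? What efficiency is needed to pass $3/2$ at all? Does the answer depend on the jump operator?

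Here we answer these questions analytically. The main tool is an evolution law for the determinant of a Hermitian $2\times2$ matrix, in which the Hamiltonian does not appear. Treating the determinant as a Lorentzian quadratic form is familiar from the theory of positive qubit maps [15,16]. We use a dynamical version that also tracks the probability lost to post-selection.

Section II defines the model and the protocol. Section III gives the results for monitored decay, and Sec. IV treats general jump operators. Section V concludes. The proofs are in Appendices A–E.

## II. Driven Hybrid Liouvillian and Detector Efficiency

We consider a qubit whose unnormalized state obeys

$$
\frac{d\rho}{dt}=\mathcal G_t\rho+\sum_k\Gamma_k(t)\Big(q\,L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big).\tag{1}
$$

Here $\mathcal G_t$ is any trace-preserving Lindblad generator. It contains the drive $H(t)$ and all unmonitored noise. The rates $\Gamma_k$ are nonnegative, and all coefficients are piecewise continuous in time.

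Each monitored jump is detected with probability

$$\eta=1-q,$$

which we call the efficiency, and runs with a detection are discarded. (Reference [14] uses the word efficiency for $q$ itself.) A channel with lower efficiency $\eta_k<\eta$ is also covered: a fraction $\eta_k/\eta$ of its rate is monitored and the rest is placed in $\mathcal G_t$.

Until Sec. IV, every monitored operator is a *transition*, $L_k=|g_k\rangle\langle e_k|$ with $|g_k\rangle,|e_k\rangle$ orthonormal. The model of Ref. [14] has $\mathcal G_t=i(J/2)[\sigma_x,\cdot\,]$ and one transition $L=|{\uparrow}\rangle\langle{\downarrow}|$ with $\Gamma=2\gamma$.

### A. Temporal correlations

We use the protocol of Ref. [14], with arbitrary times $t_0<t_1<t_2$. The observable is $Q=P_+-P_-$, with rank-one projectors $P_\pm$, and the initial state is $P_+$. Let $\rho_s$ be the normalized state at $t_1$, let $x=\mathrm{Tr}P_-\rho_s$, and let $\mathcal E$ be the propagator from $t_1$ to $t_2$. With $f(\rho)=\mathrm{Tr}[Q\,\mathcal E\rho]/\mathrm{Tr}[\mathcal E\rho]$, the correlators are

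$$
C_{01}=1-2x,\qquad C_{12}=(1-x)f(P_+)-xf(P_-),\qquad C_{02}=f(\rho_s).\tag{2}
$$

We write $K_*(q)$ for the supremum of $K_3$ over all generators (1), observables and times.

The no-click probabilities of the three inputs are $w_\pm=\mathrm{Tr}\,\mathcal EP_\pm$ and $w_s=\mathrm{Tr}\,\mathcal E\rho_s$. In terms of them,

$$
K_3=1-2x+\mathrm{Tr}[Q\,\mathcal EX_0],\qquad X_0=\frac{(1-x)P_+}{w_+}-\frac{xP_-}{w_-}-\frac{\rho_s}{w_s}.\tag{3}
$$

### B. Determinant representation

The Bloch vector of a Hermitian matrix $Y$ has squared length $(\mathrm{Tr}Y)^2-4\det Y$. Since $\mathrm{Tr}\,\mathcal EX_0=-2x$, Eq. (3) gives

$$
K_3\le1-2x+2\sqrt{x^2-\det\mathcal EX_0}.\tag{4}
$$

Equality is reached by a suitable rotation just before $t_2$.

Appendix A shows that, for $\eta>0$, each propagator has a number $\varepsilon\in(0,1]$ such that

$$
\det\mathcal EX\ge\varepsilon\Big[\det X+\frac{q}{\eta^2}\big(\mathrm{Tr}X-\mathrm{Tr}\,\mathcal EX\big)^2\Big],\qquad \mathrm{Tr}\,\mathcal E\rho\ge\varepsilon^{\eta},\tag{5}
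$$

for all Hermitian $X$ and all states $\rho$. Applied to a difference of states, the first inequality limits how far post-selection can separate them. Applied to a single state, it gives the impurity caused by missed jumps.

### C. Free decay between pulses

Take the single transition $|{\uparrow}\rangle\langle{\downarrow}|$ with constant rate $\Gamma$ and no other noise. Without a drive, the propagator in the basis $({\uparrow},{\downarrow})$ is

$$
\mathcal D_\delta\begin{pmatrix}a&z\\ \bar z&b\end{pmatrix}=\begin{pmatrix}a+q\delta b&\sqrt{1-\delta}\,z\\ \sqrt{1-\delta}\,\bar z&(1-\delta)b\end{pmatrix},\qquad\delta=1-e^{-\Gamma(t_2-t_1)}.\tag{6}
$$

In the *pulsed protocol*, the qubit spends the first interval in the dark state $|{\uparrow}\rangle$ and is rotated into a pure state $\rho_s$ just before $t_1$. It is rotated again just after $t_1$, decays freely, and is rotated just before $t_2$ so as to saturate Eq. (4). The observable is fixed, and the two intervals may be equal.

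Let $\mathbf n$ and $\mathbf s$ be the unit Bloch vectors of $P_+$ and $\rho_s$ at the start of the decay. Then

$$
x=\frac{1-\mathbf n\cdot\mathbf s}2,\quad b_\pm=\frac{1\mp n_z}2,\quad b_s=\frac{1-s_z}2,\quad w_i=1-\eta\delta b_i .
$$

Equation (6) gives $\det\mathcal D_\delta X=(1-\delta)(\det X+q\delta b^2)$. Using Eq. (B1) for $\det X_0$, we find that in the limit of short pulses $K_3$ tends to

$$
\begin{aligned}
K_{\rm p}=1-2x+2\Big\{x^2&+(1-\delta)\,x(1-x)\frac{w_-+w_s-w_+}{w_+w_-w_s}\\
&-q\delta(1-\delta)\Big(\frac{(1-x)b_+}{w_+}-\frac{xb_-}{w_-}-\frac{b_s}{w_s}\Big)^2\Big\}^{1/2}.
\end{aligned}\tag{7}
$$

## III. Optimal Amplification of Temporal Correlations

*Efficiency threshold (Result 1):* The optimal value satisfies

$$
K_*(q)=\tfrac32\ \text{ for }\eta\le\tfrac12,\qquad K_*(q)>\tfrac32\ \text{ for }\eta>\tfrac12.\tag{8}
$$

A detector that misses half of the jumps therefore gives no advantage over unitary dynamics, whatever the drive. Above the threshold, the pulsed protocol with $\mathbf n=-\hat z$ and $x=1/4$ gives

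$$
K_{\rm p}=\tfrac32+\tfrac38(2\eta-1)\delta+O(\delta^2),\tag{9}
$$

so a short period of monitored decay is enough. The proof is in Appendix B.

*Near-perfect detection (Result 2):* For $0<q<1$, every protocol obeys

$$
K_3\le2+\frac{\eta}{\eta+4\sqrt{2q}}.\tag{10}
$$

For example, $K_3\ge2.5$ requires $\eta>0.97$, and $K_3\ge2.9$ requires $q<3.9\times10^{-4}$. As $q\to0$, the sharp law is

$$
3-K_*(q)=\big(A_*+o(1)\big)\sqrt q,\qquad A_*=4\min_{-1<c<1}\sqrt{\frac{(3+c)(1+c^2)}{1-c^2}}\approx6.879.\tag{11}
$$

The minimizer is the root $c\approx-0.0858$ of $c^4-4c^2-12c-1=0$. The pulsed protocol attains Eq. (11).

The square root comes from two competing costs. The states $P_+$ and $\rho_s$ must start close together, which costs an amount of order $x$. They must end nearly orthogonal, which amplifies the missed jumps to an error of order $q/x$. The proof is in Appendix C.

*Intermediate regime (Result 3):* Suppose that the unmonitored jump operators are also transitions. This allows, for example, thermal excitation and depolarization. Then, for $0<q\le1/2$, every propagator factorizes as

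$$
\mathcal E=\nu\,\mathcal T\circ\mathcal D_\delta\circ\mathcal U,\tag{12}
$$

where $\nu>0$, $\delta\in[0,1)$, $\mathcal U$ is a unitary conjugation, and $\mathcal T$ is positive and trace preserving. Consequently, within this class and for every $q\in(0,1]$,

$$
\sup K_3=\max_{\delta\in[0,1],\ |\mathbf n|=|\mathbf s|=1}K_{\rm p}(q;\delta,\mathbf n,\mathbf s).\tag{13}
$$

The optimization over all control functions thus reduces to maximizing the explicit function (7), which has four parameters after fixing one azimuthal angle. No continuous drive, including one tuned to an exceptional point, does better than free decay between pulses. The proof is in Appendix D.

## IV. Dependence on the Jump Operator

We now let Eq. (1) have one fixed monitored operator $L$ of any form, while $\Gamma(t)$ and $\mathcal G_t$ remain arbitrary. In a suitable orthonormal basis,

$$
L=\begin{pmatrix}\lambda_1&\beta\\0&\lambda_2\end{pmatrix}.
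$$

The number $|\beta|$ is Henrici's departure from normality [17]; it vanishes exactly when $L$ is normal. Let $\ell_1\ge\ell_2$ be the eigenvalues of $L^\dagger L$.

*Classification (Result 4):* Let $0<q<1$.

(i) Every protocol obeys $K_3\le3/2$ if

$$
\eta\,\big(\ell_1-\ell_2+|\beta|^2\big)\le|\beta|^2.\tag{14}
$$

(ii) The supremum of $K_3$ equals 3 if and only if $L$ is normal and $|\lambda_1|\ne|\lambda_2|$.

The proof is in Appendix E. For a transition, Eq. (14) reduces to $\eta\le1/2$.

Part (ii) shows that the fragility reported in Ref. [14] holds for every non-normal jump operator, but not for every hybrid Liouvillian. If $L$ is a rank-one projector, a missed jump leaves its eigenstates unchanged, and $K_3$ can approach 3 at any nonzero efficiency.

The protocol that achieves this also works when $\rho_s$ is diagonal, so a classical two-state process with the same post-selection reproduces it. A large post-selected $K_3$ is therefore not by itself evidence against macrorealism. Reference [18] raises a related objection to other ways of exceeding $3/2$.

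## V. Discussion and Conclusion

For a decaying qubit, the loss of extreme Leggett–Garg violations under imperfect detection cannot be avoided by control. The Lüders bound holds up to an efficiency of exactly one half, and the gap to the algebraic maximum closes at best as $6.879\sqrt q$. These limits apply in particular to the whole parameter plane studied in Ref. [14]. They are attained by a protocol that needs only short pulses and free decay.

The results concern a two-level system with Markovian dynamics, prepared in an eigenstate of $Q$, with each branch normalized separately as in Eq. (2). They do not constrain schemes that post-select on leakage to further levels or on an ancilla, such as that of Ref. [10], unless those schemes reduce to Eq. (1).

Two questions remain open. Results 1 and 2 allow arbitrary unmonitored noise, but we have proved Eq. (13) only when that noise consists of transitions. We have also not shown that Eq. (14) is the exact threshold for a general jump operator.

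## Appendix A: Evolution of the Determinant

Let $X$ be Hermitian, with entries $a,z,b$ as in Eq. (6), and let $\tilde X$ be its adjugate. Then $\frac{d}{dt}\det X=\mathrm{Tr}(\tilde X\dot X)$. Since $X\tilde X=\tilde XX=(\det X)\mathbb I$, a commutator contributes zero. The term $-\frac12\{L^\dagger L,X\}$ contributes $-\mathrm{Tr}(L^\dagger L)\det X$.

In the basis where $L$ has the triangular form of Sec. IV, direct multiplication gives

$$
\mathrm{Tr}(\tilde XLXL^\dagger)=(|\lambda_1|^2+|\lambda_2|^2)\det X+|\beta b+(\lambda_1-\lambda_2)z|^2 .
$$

A channel of unit rate therefore contributes

$$
\frac{d}{dt}\det X=-\big[|\beta|^2+\eta(|\lambda_1|^2+|\lambda_2|^2)\big]\det X+q\,|\beta b+(\lambda_1-\lambda_2)z|^2.\tag{A1}
$$

Unmonitored channels obey the same formula with $q=1$ and $\eta=0$.

Let $\tau(t)$ be the integral from $t_1$ to $t$ of the square bracket in Eq. (A1), summed over all channels with their rates. Put $\varepsilon=e^{-\tau(t_2)}$. Then $e^\tau\det X$ is nondecreasing, so for any jump operators

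$$
\det\mathcal EX\ge\varepsilon\det X.\tag{A2}
$$

For monitored transitions, $\lambda_1=\lambda_2=0$ and $|\beta|=1$. Writing $X_k=\langle e_k|X(t)|e_k\rangle$, we have

$$
\frac{d}{dt}\big(e^\tau\det X\big)\ge q\,e^\tau\sum_k\Gamma_kX_k^2,\qquad
\frac d{dt}\mathrm{Tr}X=-\eta\sum_k\Gamma_kX_k,\qquad \sum_k\Gamma_k\le\dot\tau .
$$

The Cauchy–Schwarz inequality gives

$$
\Big(\int\sum_k\Gamma_kX_k\,dt\Big)^2\le\int e^\tau\sum_k\Gamma_kX_k^2\,dt\ \int e^{-\tau}\dot\tau\,dt,
$$

and the last factor is at most 1. This proves the first inequality in Eq. (5). For positive $X$ we have $X_k\le\mathrm{Tr}X$. Hence $\frac{d}{dt}\mathrm{Tr}X\ge-\eta\dot\tau\,\mathrm{Tr}X$, which proves the second.

## Appendix B: The Efficiency Threshold

In the eigenbasis of $Q$, the state $\rho_s$ has diagonal $(1-x,x)$ and off-diagonal entry $\zeta$, with $|\zeta|^2\le x(1-x)$. Therefore

$$
\begin{aligned}
-\det X_0&=x(1-x)\Big(\frac1{w_+}-\frac1{w_s}\Big)\Big(\frac1{w_-}+\frac1{w_s}\Big)+\frac{|\zeta|^2}{w_s^2}\\
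&\le x(1-x)\Big[\frac1{w_+w_-}+\frac1{w_+w_s}-\frac1{w_-w_s}\Big],
\end{aligned}\tag{B1}
$$

with equality when $\rho_s$ is pure.

Let $\eta\le1/2$. By Eq. (5), each $1/w_i$ is at most $M=\varepsilon^{-1/2}$; for $\eta=0$ this is immediate, since $w_i=1$. The last bracket in Eq. (B1) is then at most

$$
M\Big(\frac1{w_-}+\frac1{w_s}\Big)-\frac1{w_-w_s}=M^2-\Big(M-\frac1{w_-}\Big)\Big(M-\frac1{w_s}\Big)\le\frac1\varepsilon .
$$

Equation (A2) now gives $-\det\mathcal EX_0\le x(1-x)$. By Eq. (4),

$$
K_3\le1-2x+2\sqrt x\le\tfrac32 .
$$

Equation (7) with $\delta=0$ and $x=1/4$ attains this value.

For the converse, take $\mathbf n=-\hat z$ and $x=1/4$. Then $b_+=1$, $b_-=0$ and $b_s=3/4$. The last term in Eq. (7) is $O(\delta^3)$, and

$$
(1-\delta)\frac{w_-+w_s-w_+}{w_+w_-w_s}=1+(2\eta-1)\delta+O(\delta^2).
$$

This yields Eq. (9) and completes the proof of Eq. (8).

## Appendix C: The Square-Root Law

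### 1. Bound at finite $q$

Define the normalized outputs $\sigma_+=\mathcal EP_+/w_+$ and $\sigma_s=\mathcal E\rho_s/w_s$, and the errors

$$
m_+=\mathrm{Tr}P_-\sigma_+,\qquad m_s=\mathrm{Tr}P_+\sigma_s,\qquad m=m_++m_s .
$$

Equation (2) becomes

$$
3-K_3=2x+x\,[1+f(P_-)]+2(1-x)m_++2m_s.\tag{C1}
$$

Put $d=(3-K_3)/2$ and $y=1-m$. We may assume $d<1/2$, since otherwise Eq. (10) is trivial. By Eq. (C1),

$$
d\ge m+xy=1-(1-x)y .
$$

It follows that $x\le d$, $m\le d$ and $1-d\le y\le1$. It also follows that $x\le1-(1-d)/y$, so

$$
y^2-x\ge(1-d)\Big(y+\frac1y\Big)-1\ge1-2d>0.\tag{C2}
$$

The traceless matrix $\sigma_+-\sigma_s$ has diagonal entries $\pm y$. Also,

$$
\det\Big(\frac{P_+}{w_+}-\frac{\rho_s}{w_s}\Big)=-\frac{x}{w_+w_s}+\frac{\det\rho_s}{w_s^2}.
$$

With $v=\sqrt{w_+w_s}$ and $\Lambda^2=\varepsilon/v^2$, Eq. (A2) therefore gives

$$
y^2\le-\det(\sigma_+-\sigma_s)\le\Lambda^2x.\tag{C3}
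$$

In particular, $x>0$ and $\Lambda>1$.

Next apply Eq. (5) to $P_+/w_+$ and to $\rho_s/w_s$. Since $\det\sigma_+\le m_+$ and $\det\sigma_s\le m_s$,

$$
m\ge\frac{\varepsilon q}{\eta^2}\Big[\Big(\frac1{w_+}-1\Big)^2+\Big(\frac1{w_s}-1\Big)^2\Big]\ge\frac{2q}{\eta^2}\Lambda^2(1-v)^2.\tag{C4}
$$

Equation (5) also gives $v\ge\varepsilon$, and hence $v\le\Lambda^{-2}$. Writing $p=\sqrt{2q}/\eta$ and using Eq. (C3), we obtain

$$
\sqrt m\ge p\Big(\Lambda-\frac1\Lambda\Big)\ge p\,\frac{y^2-x}{y\sqrt x}.
$$

Together with Eq. (C2), this gives

$$
d\ge2\sqrt{mxy}\ge2p(1-2d).
$$

Thus $d\ge2p/(1+4p)$, which is Eq. (10).

### 2. Sharp lower bound on the deficit

Consider any sequence of protocols with $q\to0$ and $d=O(\sqrt q)$. Then $x,m\to0$. By Eq. (C3), $\Lambda\to\infty$, so $v\to0$.

For any operator $E\ge0$, the three numbers

$$
\sqrt{\mathrm{Tr}E\rho_s},\qquad\sqrt{(1-x)\mathrm{Tr}EP_+},\qquad\sqrt{x\,\mathrm{Tr}EP_-}\tag{C5}
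$$

satisfy the triangle inequalities. To see this, expand $\mathrm{Tr}E\rho_s$ in the eigenbasis of $Q$. The cross term is at most $2\sqrt{x(1-x)E_{++}E_{--}}$ in modulus.

Take $E=\mathcal E^\dagger\mathbb I\le\mathbb I$. Then $|\sqrt{w_s}-\sqrt{(1-x)w_+}|\le\sqrt x$, so both $w_+$ and $w_s$ tend to zero. Taking $E=\mathcal E^\dagger P_\pm$ instead gives

$$
x\,\mathrm{Tr}[P_+\mathcal EP_-]=w_++o(w_++w_s),\qquad x\,\mathrm{Tr}[P_-\mathcal EP_-]=w_s+o(w_++w_s).
$$

Hence $f(P_-)=c+o(1)$, where $c=(w_+-w_s)/(w_++w_s)\in(-1,1)$.

Equation (C3) and the first inequality in Eq. (C4) give

$$
m\ge(1-o(1))\frac qx\Big(\frac{w_s}{w_+}+\frac{w_+}{w_s}\Big)=(1-o(1))\frac{2q}x\,\frac{1+c^2}{1-c^2}.
$$

Substituting into Eq. (C1),

$$
3-K_3\ge(1-o(1))\Big[(3+c)x+\frac{4q}x\,\frac{1+c^2}{1-c^2}\Big]\ge(1-o(1))A_*\sqrt q .
$$

### 3. Attainment

Let $c$ be the minimizer in Eq. (11), and set

$$
\xi=\sqrt{\frac{1+c}{1-c}},\qquad \varepsilon=1-\delta=\frac12\sqrt{\frac{q(1-c^4)}{3+c}} .
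$$

In the pulsed protocol, let $P_+$ and $\rho_s$ start the decay along the vectors $(\sqrt\varepsilon\,\xi,1)$ and $(-\sqrt\varepsilon/\xi,1)$. Then $x=4\varepsilon(1+o(1))/(1-c^2)$.

By Eq. (6), the two outputs are proportional to

$$
|\phi\rangle\langle\phi|+\frac{q\delta}{\varepsilon}|{\uparrow}\rangle\langle{\uparrow}|,\qquad \phi=(\xi,1)\ \text{ and }\ \phi=(-1/\xi,1).
$$

These two vectors are orthogonal. Choose the last pulse so that they correspond to the outcomes $+$ and $-$. To leading order,

$$
m_+=\frac{q(1-c)^2}{4\varepsilon},\qquad m_s=\frac{q(1+c)^2}{4\varepsilon}.
$$

The output of $P_-$ tends to $|{\uparrow}\rangle\langle{\uparrow}|$, so $f(P_-)\to c$. Equation (C1) gives

$$
3-K_3=(1+o(1))\Big[\frac{4\varepsilon(3+c)}{1-c^2}+\frac{q(1+c^2)}{\varepsilon}\Big]=(A_*+o(1))\sqrt q .
$$

This proves Eq. (11).

## Appendix D: Reduction to Free Decay

Let $0<q\le1/2$, and suppose that all jump operators are transitions. We construct a time-dependent cone of Hermitian matrices that solutions of Eq. (1) cannot leave.

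### 1. The no-click operator

Let $W(t)$ be the operator whose expectation value is the probability of no click in $[t,t_2]$. It obeys $\dot W=-\mathcal L_t^\dagger W$ with $W(t_2)=\mathbb I$, where $\mathcal L_t$ is the generator in Eq. (1).

Write its eigenvalues as $\nu\ge\nu(1-\eta\delta)>0$, with eigenvectors $|1\rangle,|2\rangle$. This defines continuous functions $\nu(t)$ and $\delta(t)\ge0$. Wherever $\delta>0$, the eigenvalues and eigenprojectors are piecewise continuously differentiable. Put $\kappa=q\delta$.

The terms of the generator contribute additively to all the derivatives below, and the Hamiltonian contributes zero. It is therefore enough to treat one transition $|g\rangle\langle e|$ of unit rate.

At the instant considered, choose phases so that $|e\rangle=\sqrt u\,|1\rangle+\sqrt{1-u}\,|2\rangle$. Then $\langle g|W|g\rangle=\nu(1-u\eta\delta)$. The diagonal entries of $-\mathcal L^\dagger W$ give

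$$
\begin{aligned}
\text{monitored:}\quad&\dot\nu/\nu=\eta u(1+\kappa u),&&\dot\delta=(1-\delta)(2u-1+\kappa u^2)+\kappa(1+\kappa)u^2,\\
\text{unmonitored:}\quad&\dot\nu/\nu=\eta\delta u^2,&&\dot\delta=\delta\big[(1-u)^2+(1-\eta\delta)u^2\big].
\end{aligned}\tag{D1}
$$

In both cases $\dot\delta\ge-(1-\delta)$ while $0<\delta\le1$. Integrate backwards from the next zero of $\delta$, which exists because $\delta(t_2)=0$. This gives

$$
1-\delta(t)\ge\exp\Big(-\int_t^{t_2}\Gamma_{\rm tot}\,dt'\Big)>0,
$$

where $\Gamma_{\rm tot}$ is the sum of all rates. Thus $\delta<1$ and $\kappa<1/2$ throughout.

### 2. A differential inequality

Let $X(t)$ be a Hermitian solution of Eq. (1), with entries $a,z,b$ in the basis $|1\rangle,|2\rangle$. Define

$$
Y=X+\kappa b\,|1\rangle\langle1|,\qquad \alpha=a+\kappa b,\qquad F=\det Y=\alpha b-|z|^2 .
$$

The quantity $N=\mathrm{Tr}WX=\nu[\alpha+(1-\delta)b]$ is conserved. The function

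$$
B=\mathrm{Tr}X-N/\nu=\eta\delta b
$$

is continuous, even where $\delta=0$. Where $\delta>0$, we have $F=\det X+qB^2/(\eta^2\delta)$, and therefore

$$
\dot F=\frac{d}{dt}\det X+q\Big(\frac{2b\dot B}\eta-b^2\dot\delta\Big),\qquad
\dot B=\frac d{dt}\mathrm{Tr}X+[\alpha+(1-\delta)b]\frac{\dot\nu}\nu .
$$

Put $X_e=\langle e|X|e\rangle$. Inserting Eqs. (A1) and (D1), we find

$$
\begin{aligned}
\text{monitored:}\quad&\dot F+F=q\big[(X_e-b)^2+2u(1+\kappa u)\alpha b-\kappa(\delta+\kappa)u^2b^2\big],\\
\text{unmonitored:}\quad&\dot F+F=X_e^2+\kappa\big[2u^2\alpha b+u\big(2-(\delta+\kappa)u\big)b^2\big].
\end{aligned}\tag{D2}
$$

We claim that both right-hand sides are nonnegative when $b>0$ and $F=0$. For the second, this follows from $\alpha b=|z|^2$ and $\delta+\kappa<3/2$.

For the first, rescale so that $b=1$ and $\alpha=|z|^2$. Then $X_e-b=\sqrt u\,Z$, where

$$
Z=\sqrt u\,(|z|^2-1-\kappa)+2\sqrt{1-u}\,\mathrm{Re}\,z .
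$$

Since $\kappa\le1/2$, we have $\kappa(\delta+\kappa)\le\kappa(1+\kappa)\le(1+\kappa)^2/3$. It therefore suffices to prove

$$
Z^2+2|z|^2\ge\tfrac13u(1+\kappa)^2.\tag{D3}
$$

This is immediate if $|z|^2\ge u(1+\kappa)^2/6$. Otherwise $|z|\le\sqrt u$, and so

$$
\sqrt u\,|z|+2\sqrt{1-u}\le u+2\sqrt{1-u}\le2 .
$$

The definition of $Z$ then gives

$$
\sqrt u\,(1+\kappa)\le|Z|+2|z|\le\sqrt3\,\sqrt{Z^2+2|z|^2},
$$

which proves Eq. (D3) and the claim.

### 3. Factorization

We show that $Y(t_1)\ge0$ implies $X(t_2)\ge0$. If $B(t_1)=0$, then $X(t_1)=Y(t_1)$ is positive, and it stays positive under Eq. (1).

Otherwise let $t_*\le t_2$ be the first zero of $B$. On $[t_1,t_*)$ we have $\delta>0$ and $b>0$. The right-hand sides of Eq. (D2) are polynomials in $\alpha=(F+|z|^2)/b$, and they are nonnegative at $\alpha=|z|^2/b$. Hence, on each compact subinterval, $\dot F\ge-C|F|$ for some constant $C$.

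Since $F(t_1)\ge0$, Gronwall's inequality gives $F\ge0$, and thus $Y\ge0$, on $[t_1,t_*)$. As $t\to t_*$, the difference $Y-X=(q/\eta)B\,|1\rangle\langle1|$ tends to zero. Therefore $X(t_*)\ge0$, and so $X(t_2)\ge0$.

Now evaluate $\nu$, $\delta$ and the eigenbasis at $t_1$. Let $\mathcal U$ send $|1\rangle,|2\rangle$ to $|{\uparrow}\rangle,|{\downarrow}\rangle$. By Eq. (6), $\mathcal D_\delta\mathcal UX\ge0$ if and only if $Y(t_1)\ge0$. The map $\mathcal D_\delta$ is invertible because $\delta<1$. It follows that

$$
\mathcal T=\nu^{-1}\,\mathcal E\circ\mathcal U^{-1}\circ\mathcal D_\delta^{-1}
$$

is positive. It preserves the trace because $\mathrm{Tr}\,\mathcal EX=N=\nu\,\mathrm{Tr}\,\mathcal D_\delta\mathcal UX$. This proves Eq. (12).

### 4. The optimum

Put $Y_0=\nu\,\mathcal D_\delta\mathcal UX_0$. This is the matrix $\mathcal EX_0$ that free decay would produce from the same three inputs. Since $\mathcal T^\dagger$ is positive and unital, $\|\mathcal T^\dagger Q\|\le1$. Equations (3) and (12) give

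$$
K_3\le1-2x+\|Y_0\|_1=\max\Big\{1,\ 1-2x+2\sqrt{x^2-\det Y_0}\Big\}.
$$

It remains to show that $\rho_s$ may be taken pure. At fixed $x$, the probability $w_s$ depends on only one real linear function of $\zeta$. We can therefore increase $|\zeta|^2$ to $x(1-x)$ while keeping $w_s$ fixed.

This leaves $\mathrm{Tr}X_0$ and $\mathrm{Tr}WX_0$ unchanged, and hence also the term $q\delta b^2$ in $\det Y_0$. By Eq. (B1), it does not decrease $-\det X_0$. Thus $K_3\le\max K_{\rm p}$.

The pulsed protocol gives the reverse inequality for the supremum. For $q>1/2$, both sides of Eq. (13) equal $3/2$ by Appendix B. This proves Eq. (13).

## Appendix E: General Jump Operators

*Part (i).* For a positive solution, $\frac d{dt}\mathrm{Tr}\rho\ge-\eta\Gamma\ell_1\mathrm{Tr}\rho$. Comparing with the definition of $\varepsilon$ in Appendix A, every no-click probability is at least $\sqrt\varepsilon$ provided that

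$$
2\eta\ell_1\le|\beta|^2+\eta(|\lambda_1|^2+|\lambda_2|^2).
$$

Because $|\lambda_1|^2+|\lambda_2|^2=\ell_1+\ell_2-|\beta|^2$, this condition is Eq. (14). The upper bound in Appendix B uses only $w_i\ge\sqrt\varepsilon$ and Eq. (A2), so it applies unchanged.

*Part (ii), normal $L$.* If $|\lambda_1|=|\lambda_2|$, part (i) gives $K_3\le3/2$.

If $|\lambda_1|>|\lambda_2|$, let $P_+$ project on the first eigenvector. Prepare any $\rho_s$ with $x>0$, and set $\mathcal G_t=0$ after $t_1$. The two populations decay independently at rates $\eta\Gamma|\lambda_{1,2}|^2$. Hence $f(P_\pm)=\pm1$, while $f(\rho_s)\to-1$ as $t_2\to\infty$. Thus $K_3\to3-2x$, and the supremum is 3.

*Part (ii), non-normal $L$.* Let $\sigma_+(t)$ and $\sigma_s(t)$ be the normalized states that evolve from $P_+$ and $\rho_s$. Define

$$
\Psi=1+\det(\sigma_+-\sigma_s).
$$

This function is nonnegative and vanishes exactly on orthogonal pairs of pure states.

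The difference $\sigma_+-\sigma_s$ is traceless, so its determinant is nonpositive. By Eq. (A1), $\mathcal G_t$ therefore contributes a nonnegative term to $\dot\Psi$. The monitored channel contributes $\Gamma(t)\,h(\sigma_+,\sigma_s)$, where $h$ is a fixed continuous function.

At an orthogonal pure pair $|\phi\rangle,|\chi\rangle$, the anticommutator and normalization terms drop out, leaving

$$
h=2q\big(|\langle\chi|L|\phi\rangle|^2+|\langle\phi|L|\chi\rangle|^2\big).
$$

This is strictly positive, because $L$ is not diagonal in any orthonormal basis. By compactness, there is a number $\Psi_0>0$, depending only on $L$ and $q$, such that $h>0$ whenever $\Psi\le\Psi_0$. Consequently,

$$
\Psi(t_2)\ge\min\{\Psi(t_1),\Psi_0\}.
$$

Suppose that $K_3>2$. Equation (C1) holds for any $L$ and gives $x,m\le d<1/2$. At the initial time, $\Psi(t_1)=1-x^2-|\zeta|^2\ge1-x>1/2$. At the final time, $\Psi(t_2)\le1-(1-m)^2\le2d$. Every protocol therefore satisfies

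$$
K_3\le3-\min\{\tfrac12,\Psi_0\}<3 .
$$
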